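\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{Parameter inference for Taiji with exact calibration for every glitch via source re-injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glitch-robust inference for space-based gravitational-wave (GW) detectors is currently calibrated on average over an assumed glitch population. We show that the population can be dropped from the guarantee. The parameters of a massive black hole binary are independent of the instrumental noise, so a candidate can be ranked against prior draws injected into its own residual. For any trained network, the resulting regions have exactly nominal coverage for each fixed noise realization, whatever the number, shape, amplitude and timing of its glitches. Ranking by the exact posterior gives the smallest expected volume among all regions with this property. If one- and two-source Fisher matrices are nondegenerate, an explicit score gives regions that shrink as the inverse signal-to-noise ratio, uniformly over glitches of any amplitude in a dictionary of shapes and locations. For loud glitches it attains the optimal limiting volume without being told the location. This volume exceeds the ideal Bayesian one by a factor $1+O(\kappa)$, where $\kappa$ measures the overlap of waveform tangent spaces across the prior. A pooled variant gives exactly calibrated marginal posteriors at amortized speed. All results are analytic.
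\end{abstract}

\maketitle

\section{Introduction}

LISA and Taiji~\cite{LISA,Taiji} will observe massive black hole binaries (MBHBs) with signal-to-noise ratios (SNRs) of hundreds to thousands. At this precision, error bars depend strongly on the noise model. LISA Pathfinder recorded transient disturbances, or glitches, about once a day~\cite{Baghi}, and a glitch near a merger can severely bias the inferred parameters~\cite{Spadaro}. The glitch population of a future mission will not be known before launch.

Several treatments are available. The affected samples can be masked or inpainted~\cite{Castelli,Zackay}. Signal and glitch can be fitted together~\cite{BayesWave,Muratore,Hoy,Cheung}, which is the reference method when the glitch model is right. Heavy-tailed likelihoods reduce the influence of outliers~\cite{Sasli}, and simulation-based methods marginalize over the glitches in their training set~\cite{Cuceu}. Neural intervals can also be rescaled after training, although a scale fitted on a mixture of artifacts may transfer poorly to a particular one~\cite{Luo}.

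For Taiji, Sun \emph{et al.}~\cite{Sun} trained a normalizing flow with a contrastive time-frequency encoder on MBHB signals contaminated by Pathfinder-like glitches. In their simulations it passes a P-P test that a Gaussian-likelihood sampler fails, and they test glitch SNRs up to $10^3$. This evidence is empirical and concerns one glitch family on stationary Gaussian noise. They leave open weakly modeled glitches, multiple glitches, and changes in the noise level or spectrum. Even an exact joint posterior is guaranteed to be calibrated only on average over the noise law it assumes.

Here we obtain exact calibration in all these cases and determine its cost in precision. We hold the noise fixed and use the randomness of the source. Theorem~\ref{th:exact} gives exact coverage for every noise realization, and Theorem~\ref{th:opt} identifies the smallest such regions. Theorem~\ref{th:glitch} bounds their size uniformly in the glitch amplitude and gives their optimal high-SNR volume. Theorem~\ref{th:price} compares that volume with the Bayesian ideal.

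The rank argument itself is classical. It underlies conditional randomization tests~\cite{Candes} and conformal prediction~\cite{Vovk}, which has been applied to neural posteriors when calibration and test data are exchangeable~\cite{Patel}. Residual randomization gives exact regions when the noise has a symmetry~\cite{SPS,Toulis}. Closest in spirit, system identification tolerates arbitrary noise by randomizing a \emph{known input}~\cite{Granichin,Campi}. In our construction the random element is the unknown parameter. Injections near real glitches are also a familiar diagnostic~\cite{Ghonge}. Theorem~\ref{th:opt} follows the testing approach to expected volume of Refs.~\cite{Pratt,Hoff}, and Theorem~\ref{th:price} uses a Gaussian analogue of the tail bound of Ref.~\cite{Gavinsky}. To our knowledge, the construction and the volume results are new.

\section{Methodology}

\subsection{Data model}

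We collect the time-delay interferometry (TDI) channels, after a fixed whitening filter, in a vector
\begin{equation}
x=h(\theta)+w\in\R^N .
\end{equation}
The source parameters $\theta\in\Theta\subset\R^d$ have prior $\nu$, with $d=11$ in Ref.~\cite{Sun}. The vector $w$ contains everything else, including Gaussian noise, glitches, drifts and foregrounds. We assume that $h$ and $\nu$ are correct and that $\theta$ is independent of $w$. All maps are taken to be measurable.

Fix a level $\gamma\in(0,1)$ and put $\alpha=1-\gamma$. A possibly randomized region $C(x)\subset\Theta$ is \emph{calibrated for every realization} if
\begin{equation}
\Pr_{\theta\sim\nu}\{\theta\in C(h(\theta)+w)\}\ge\gamma
\quad\text{for all }w\in\R^N .
\label{eq:cal}
\end{equation}
Equivalently, it has coverage at least $\gamma$ under every noise law.

\subsection{Framework}

Let $S(\theta,x)$ be any score, with large values meaning that $\theta$ is implausible. An example is $S=-q_\phi(\theta\mid x)$ for a trained flow $q_\phi$. A candidate $\theta$ is tested in three steps.
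\begin{enumerate}
\item Form the residual $r=x-h(\theta)$ and the score $S_0=S(\theta,x)$.
\item Draw $\theta_1,\dots,\theta_K$ independently from $\nu$, and compute $S_i=S(\theta_i,\,r+h(\theta_i))$.
\item With an independent $U$ uniform on $[0,1]$, compute
\begin{equation}
R=\frac{\#\{i:S_i<S_0\}+U\,\#\{i:S_i=S_0\}}{K+1},
\end{equation}
where $i$ runs from $0$ to $K$.
\end{enumerate}
The \emph{re-injection region} is $C_\gamma(x)=\{\theta:R\le\gamma\}$. For $K=\infty$ we set $R=\nu\{S'<S_0\}+U\nu\{S'=S_0\}$, where $S'=S(\theta',r+h(\theta'))$ and $\theta'\sim\nu$. Coverage is exact for every $K$. The statements about volume are for $K=\infty$.

\subsection{Glitch-robust score}

For the precision analysis we use an explicit score. Choose a dictionary of linear subspaces $V_1,\dots,V_J\subset\R^N$. For example, $V_j$ may consist of the TDI responses to all forces acting on one test mass during one short window. The glitches of Ref.~\cite{Sun} have timescales of at most $60$~s, so a set of overlapping windows contains each of them up to an exponentially small tail.

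Let $Q_j$ and $Q_{jk}$ be the orthogonal projectors onto $V_j^\perp$ and $(V_j+V_k)^\perp$. Define
\begin{align}
D(x)&=\min_{j,\;\vartheta\in\Theta}\|Q_j(x-h(\vartheta))\|^2,\\
S(\theta,x)&=\min_j\|Q_j(x-h(\theta))\|^2-D(x).
\label{eq:score}
\end{align}
This is the likelihood-ratio statistic profiled over glitch location, shape and amplitude. Its first term is shared by all re-injections, so
\begin{equation}
S'-S_0=D(x)-D(r+h(\theta')).
\label{eq:diff}
\end{equation}

Write $h=\rho\bar h$, where $\rho$ sets the SNR, and let $T_\theta$ be the range of the Jacobian $\partial\bar h(\theta)$. Theorem~\ref{th:glitch} uses the following conditions, for all $j,k$.
\begin{itemize}
\item[(R1)] $\Theta$ is compact with Lebesgue-null boundary, and $\nu$ has a continuous positive density. The map $\bar h$ is $C^1$ near $\Theta$, and $Q_{jk}\bar h$ is injective on $\Theta$ with Jacobian of rank $d$.
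\item[(R2)] $\bar h(\theta)\in T_\theta$ for all $\theta$.
\item[(R3)] $Q_{jk}T_\theta\cap Q_{jk}T_{\theta'}=\{0\}$ for $\nu\times\nu$-almost every pair.
\end{itemize}
Condition (R1) is identifiability with a nonsingular Fisher matrix after two glitches are projected out. It requires removing exact angular symmetries and degenerate orientations from $\Theta$. Condition (R2) is automatic, because $h$ is inversely proportional to the luminosity distance. Condition (R3) says that the joint Fisher matrix of two independently drawn sources is almost surely nonsingular. None of these conditions is needed for coverage.

\subsection{Evaluation metrics}

We assess calibration by Eq.~\eqref{eq:cal} and precision by the expected volume $\E\,\mu(C)$ for a measure $\mu$ on $\Theta$. Write $y_+=\max(y,0)$. Our volume calculations use one elementary fact.

\begin{lemma}\label{lem:tub}
Let $Z\ge0$ have distribution function $F$, and let $0\le\varphi\le1$ be a random variable with $\E\varphi\ge\gamma$. Then
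\begin{equation}
\E[\varphi Z]\ge\int_0^\infty(\gamma-F(c))_+\,dc .
\end{equation}
Equality holds for $\varphi=\ind\{R\le\gamma\}$, where $R=F(Z^-)+U[F(Z)-F(Z^-)]$ is the randomized rank of $Z$.
\end{lemma}
\begin{proof}
We have $\E[\varphi Z]=\int_0^\infty\E[\varphi\ind\{Z>c\}]\,dc$, and the integrand is at least $(\gamma-F(c))_+$. The rank is uniform, and $\{Z>c\}=\{R>F(c)\}$ almost surely. This gives equality.
\end{proof}

\section{Results and Discussion}

\subsection{Exact calibration under arbitrary contamination}

\begin{theorem}\label{th:exact}
Fix any score, any $K\le\infty$ and any $w\in\R^N$. If $\theta\sim\nu$ and $x=h(\theta)+w$, then the rank $R$ of $\theta$ is uniform on $[0,1]$. In particular, $C_\gamma$ has coverage exactly $\gamma$.

More generally, let $\ell(\theta,w)$ be a label with countably many values. If the $\theta_i$ are drawn from $\nu$ conditioned on $\ell(\theta_i,r)=\ell(\theta,r)$, then $R$ is uniform conditionally on the label.
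\end{theorem}
\begin{proof}
At the true parameter, $r=w$. Hence $S_0,\dots,S_K$ are the values of the fixed function $\vartheta\mapsto S(\vartheta,h(\vartheta)+w)$ at independent draws from $\nu$. They are independent and identically distributed, so the randomized rank of $S_0$ is uniform. Given the label, the same argument applies to the conditioned prior.
\end{proof}

The theorem applies to the prior and the trained network of Ref.~\cite{Sun} without retraining. The P-P curve of $R$ is then diagonal for each individual noise-and-glitch realization, including those of kinds absent from the training set.

The label prevents rare overlaps from being hidden in an average. If it records the binned offset between the merger and the loudest transient in $w$, coverage is exact among mergers that coincide with that transient. If it records whether $h(\theta)+w$ passes a search threshold, coverage is exact among detected events.

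\subsection{The smallest calibrated region}

Coverage alone is also achieved by uninformative regions, so we next minimize the volume. Let $p>0$ be a nominal noise density, such as Gaussian noise convolved with a glitch population. Suppose that $\nu$ has a positive density $\nu_\mu$ with respect to $\mu$, and let $f(\theta\mid x)$ be the nominal posterior density with respect to $\mu$. Define
\begin{equation}
Z(\theta,w)=\frac1{f(\theta\mid h(\theta)+w)},\quad
F_w(c)=\nu\{Z(\theta,w)\le c\}.
\end{equation}

\begin{theorem}\label{th:opt}
Take expectations under the nominal model. Every region that is calibrated for every realization satisfies
\begin{equation}
\E\,\mu(C)\ge\int_0^\infty\E\,(\gamma-F_w(c))_+\,dc ,
\label{eq:opt}
\end{equation}
and the re-injection region with $S=-f$ attains equality. If coverage is required only on average over $w\sim p$, the minimum is
\begin{equation}
\int_0^\infty(\gamma-\E F_w(c))_+\,dc .
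\label{eq:bayes}
\end{equation}
\end{theorem}
\begin{proof}
Let $m$ be the nominal density of $x$, and let $\varphi(\theta,w)$ be the probability that $\theta\in C(h(\theta)+w)$. Bayes' theorem gives $m(h(\theta)+w)=Z(\theta,w)\,\nu_\mu(\theta)\,p(w)$. Substituting $x=h(\theta)+w$ in $\iint\Pr\{\theta\in C(x)\}\,m(x)\,dx\,\mu(d\theta)$ yields
\begin{equation}
\E\,\mu(C)=\int p(w)\int\varphi(\theta,w)Z(\theta,w)\,\nu(d\theta)\,dw .
\end{equation}
Condition~\eqref{eq:cal} reads $\int\varphi\,d\nu\ge\gamma$ for each $w$. Lemma~\ref{lem:tub}, applied for each $w$, gives Eq.~\eqref{eq:opt}. For $S=-f$, the rank $R$ is the randomized rank of $Z(\cdot,w)$, so equality holds. Applying the lemma to the joint law of $(\theta,w)$ gives Eq.~\eqref{eq:bayes}.
\end{proof}

This holds at every SNR and for non-Gaussian $p$. The density that a flow is trained to approximate is therefore the optimal score. A poor network or a wrong glitch model can enlarge the region but cannot change its coverage. The cost of the guarantee is the Jensen gap between Eqs.~\eqref{eq:opt} and~\eqref{eq:bayes}.

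\subsection{Robustness to glitch amplitude, shape and timing}

It is not evident that a region satisfying Eq.~\eqref{eq:cal} can be small. For a linear signal model, an arbitrary $w$ can imitate any shift of $\theta$. Waveforms escape this because a vector that imitates a parameter shift for one source does not do so for most others.

Let $\Omega(n)$ be the supremum of $|\langle n,e\rangle|/\|e\|$ over all nonzero
\begin{equation}
e=h(\theta_1)-h(\theta_2)+h(\theta_3)-h(\theta_4)+g_1+g_2,
\end{equation}
where $\theta_1,\dots,\theta_4\in\Theta$ and $g_1,g_2\in\bigcup_jV_j$. This matched-filter amplitude does not depend on $\rho$ and is at most $\|n\|$.

For a glitch in $V_k$, let $P_\theta$ be the orthogonal projector onto $Q_kT_\theta$. We measure volume in units of the Fisher errors that remain when the glitch is marginalized:
\begin{equation}
\mu_\rho(d\theta)=\rho^d\sqrt{\det\Gamma(\theta)}\,d\theta,\quad
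\Gamma=(Q_k\partial\bar h)^{\!\top}Q_k\partial\bar h .
\end{equation}
Let $q(u)$ be the $u$-quantile of $\chi^2_d$. The usual level-$u$ Fisher ellipsoid has volume
\begin{equation}
v(u)=\frac{[\pi q(u)]^{d/2}}{(d/2)!},\qquad v'(u)=(2\pi)^{d/2}e^{q(u)/2}.
\end{equation}
Finally, for $n\sim\mathcal N(0,I)$, put $Z_*=(2\pi)^{d/2}e^{\|P_\theta n\|^2/2}$ and
\begin{equation}
\V_*=\int_0^\infty\E\,\bigl(\gamma-\nu\{\theta:Z_*\le c\}\bigr)_+\,dc .
\label{eq:Vstar}
\end{equation}

\begin{theorem}\label{th:glitch}
Assume (R1)--(R3), and let $C_\gamma$ use the score~\eqref{eq:score}.

(a) There is a constant $L$, depending only on $\bar h$, $\nu$, $\gamma$ and the dictionary, with the following property. For all $\rho>0$, $\theta_0\in\Theta$, $n\in\R^N$ and $g\in\bigcup_jV_j$, every $\theta\in C_\gamma(h(\theta_0)+n+g)$ satisfies
\begin{equation}
\|\theta-\theta_0\|\le L\,\Omega(n)/\rho .
\label{eq:radius}
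\end{equation}

(b) Let $\theta_0\sim\nu$ and $n\sim\mathcal N(0,I)$. Let $g=g_\rho\in V_k$ satisfy $\dist(g_\rho,V_j)\to\infty$ for all $j\ne k$ as $\rho\to\infty$. Then $\E\,\mu_\rho(C_\gamma)\to\V_*<\infty$.

(c) With $\theta_0$ and $n$ as in (b), let $g=s_\rho\xi$, where $\xi$ is an independent standard Gaussian vector on $V_k$ and $s_\rho\to\infty$. Any regions calibrated for every realization, even if they use $k$, have $\liminf\E\,\mu_\rho(C)\ge\V_*$. Any regions with coverage at least $\gamma$ on average over this noise law have $\liminf\E\,\mu_\rho(C)\ge v(\gamma)$.
\end{theorem}

The proof is in Appendix~\ref{app:glitch}. Part (a) is nonasymptotic, and its right side does not involve $g$. The glitch may be arbitrarily loud and may coincide with the merger. Any part of it that lies outside the dictionary is counted in $n$.

If $V_k$ is contained in no other $V_j$, the random glitch of (c) satisfies the condition of (b) almost surely. By (a), the convergence also holds after averaging over $\xi$. The method then attains the optimal volume $\V_*$ without knowing where the glitch is. The second bound in (c) applies in particular to the exact joint signal-and-glitch posterior. The choice $J=1$, $V_1=\{0\}$ gives the same statements for clean data.

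\subsection{Cost relative to the ideal Bayesian analysis}

It remains to compare $\V_*$ with $v(\gamma)$. The comparison is controlled by the operator norm
\begin{equation}
\kappa=\Bigl\|\int P_\theta\,\nu(d\theta)\Bigr\| .
\end{equation}
This is the largest fraction of its energy that a fixed disturbance can place, on average over the prior, in the source's tangent space. Let $\KL(a\|u)$ be the relative entropy between Bernoulli laws with means $a$ and $u$.

\begin{theorem}\label{th:price}
If $\kappa<\alpha$, then $v(\gamma)<\V_*\le v(\gamma)+I(\kappa)$, where
\begin{equation}
I(\kappa)=\iint v''(u)\,e^{-\KL(a\|u)/\kappa}\,da\,du<\infty
\end{equation}
and the integral is over $a,u\in(0,1)$ on opposite sides of $\gamma$. As $\kappa\to0$,
\begin{equation}
I(\kappa)=(2+o(1))\,\gamma\alpha\,v''(\gamma)\,\kappa .
\label{eq:asym}
\end{equation}
As a bound on the functional~\eqref{eq:Vstar} in terms of $\kappa$, this is asymptotically sharp to within a factor of $4$.
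\end{theorem}

The proof is in Appendix~\ref{app:price}. It shows that one noise realization, probed by sources across the prior, obeys the Chernoff bound for $1/\kappa$ independent realizations.

If $f_d$ is the $\chi^2_d$ density, then $v''/v=d/[4q\,f_d(q)^2]$. For $d=11$ and $\gamma=0.9$ we have $q\simeq17.28$ and $v''/v\simeq207$. To leading order, the volume thus grows by a fraction of at most about $37\kappa$, or $3.4\kappa$ per direction.

The value of $\kappa$ falls as the prior on the merger time widens. Suppose that this time is uniform over a range $T$ and that the motion of the constellation is neglected. Before glitch projection, Appendix~\ref{app:kappa} gives
\begin{equation}
\kappa\le\frac{d}{4BT},
\label{eq:kappa}
\end{equation}
where $B$ is an effective bandwidth. The appendix also bounds the effect of the projection.

As an illustration, $B=3$~mHz and $T=1$~day give $\kappa\le0.011$. For the $0.02$-day window of Ref.~\cite{Sun}, the same bandwidth gives no useful bound. In that case Theorem~\ref{th:glitch} still gives a finite and optimal cost, but we do not claim that it is small.

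\subsection{Marginal posteriors at amortized speed}

Testing one candidate takes $K+1$ score evaluations, so mapping $C_\gamma$ is slower than sampling a flow. Its projections are simultaneous intervals, and these are conservative for individual parameters. Both drawbacks disappear if the guarantee is pooled over segments.

Fix $G$ segments with arbitrary noise vectors $w_1,\dots,w_G$. Suppose that the signal is confined to a known segment $M$, which is uniformly distributed and independent of $\theta$. In each segment $m\ne M$, inject a prior draw $\theta_m$ to obtain data $x_m$. Let $\hat F_b$ be the network's marginal distribution function for the component $\theta^b$, and put $u_m=\hat F_b(\theta_m^b\mid x_m)$. With $u=\hat F_b(y\mid x_M)$, report the nondecreasing function
\begin{equation}
\tilde F_b(y)=\frac{\#\{u_m<u\}+U\,(1+\#\{u_m=u\})}{G},
\end{equation}
where the counts run over $m\ne M$.

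\begin{proposition}
For all $w_1,\dots,w_G$ and every $b$, the value of $\tilde F_b$ at the true $\theta^b$ is uniform on $[0,1]$.
\end{proposition}
\begin{proof}
Call the true parameter $\theta_M$ and define $u_M$ in the same way. The array $(\theta_1,\dots,\theta_G)$ has law $\nu^G$ whatever the value of $M$. Hence $M$ is uniform given $(u_1,\dots,u_G)$, and the randomized rank of $u_M$ is uniform.
\end{proof}

This is the conformal predictive distribution of Ref.~\cite{CPD}, with the random merger epoch replacing exchangeability of the noise. All eleven marginal P-P curves are exactly diagonal. Once the $u_m$ are stored, an event requires a single network analysis.

\section{Conclusion}

We have replaced the empirical calibration of glitch-robust Taiji inference on one glitch family by an exact statement for every noise realization. It covers multiple and unmodeled glitches as well as changes in the noise spectrum, and it applies to existing networks. We also found the smallest regions with this property. Under (R1)--(R3), an explicit score keeps the $1/\mathrm{SNR}$ scaling at any glitch amplitude and attains the optimal limiting volume for loud glitches. That volume is within a factor $1+O(\kappa)$ of the floor that binds an exact Bayesian analysis with known glitch location.

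The guarantee is an average over the source prior, so it does not protect against errors in that prior or in the waveform model. We have run no simulations, and we have not evaluated (R1), (R3), $L$ or $\kappa$ for a specific waveform approximant. Near-degeneracies among the extrinsic parameters may make $L$ large and the high-SNR limit slow to set in. These issues do not affect Theorems~\ref{th:exact} and~\ref{th:opt}. Evaluating these quantities for the full Taiji response is the natural next step.

\section*{Data Availability}
No data were generated or analyzed in this work.

\appendix

\section{Size and optimality of the regions}
\label{app:glitch}

By (R1) and compactness, there is $c_0>0$ such that
\begin{equation}
\|Q_{jk}(\bar h(\theta)-\bar h(\theta'))\|\ge c_0\|\theta-\theta'\|
\label{eq:lip}
\end{equation}
for all $j,k,\theta,\theta'$. Otherwise a sequence of violating pairs would converge either to two distinct points with the same image or to one point where the Jacobian has a kernel.

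For every $z\ne0$, condition (R3) gives
\begin{equation}
\nu\{\theta:z\in Q_{jk}T_\theta\}=0,
\label{eq:null}
\end{equation}
because the square of this probability is at most the probability that two independent projected tangent spaces share a nonzero vector.

The key step is that the waveform manifold has little overlap with its own translates, at every scale.

\begin{lemma}\label{lem:trans}
Let $H=Q_{jk}\bar h$ and $\varepsilon>0$. There is $\eta>0$ such that every nonzero $\Delta\in H(\Theta)-H(\Theta)$ satisfies
\begin{equation}
\nu\{\theta':\dist(H(\theta')-\Delta,H(\Theta))\le\eta\|\Delta\|\}<\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
Suppose not. Then there are $\eta_i\to0$ and $\Delta_i\ne0$ whose sets $A_i$ have $\nu(A_i)\ge\varepsilon$. Passing to a subsequence, assume that $\Delta_i\to\Delta$ and $\Delta_i/\|\Delta_i\|\to z$. The set $A=\limsup A_i$ has $\nu(A)\ge\varepsilon$.

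Suppose first that $\Delta=0$. For $\theta'\in A$ there are, along a subsequence, points $\vartheta_i$ with
\begin{equation}
H(\theta')-H(\vartheta_i)=\Delta_i+o(\|\Delta_i\|).
\end{equation}
By Eq.~\eqref{eq:lip}, $\|\vartheta_i-\theta'\|=O(\|\Delta_i\|)$. Dividing by $\|\Delta_i\|$ shows that $z\in Q_{jk}T_{\theta'}$. This holds on all of $A$, contradicting Eq.~\eqref{eq:null}.

Suppose next that $\Delta\ne0$. Since $H(\Theta)$ is closed, each $\theta'\in A$ has a partner $\vartheta\in\Theta$ with $H(\theta')-\Delta=H(\vartheta)$. Let $\theta'\in A$ be a Lebesgue density point of $A$. For any $y\in\R^d$ there are $\theta'_i\in A$ and $t_i\downarrow0$ with $(\theta'_i-\theta')/t_i\to y$. Their partners obey
\begin{equation}
H(\vartheta_i)-H(\vartheta)=H(\theta'_i)-H(\theta'),
\end{equation}
so $\|\vartheta_i-\vartheta\|=O(t_i)$. Dividing by $t_i$ gives $\partial H(\theta')y\in Q_{jk}T_\vartheta$. Both projected tangent spaces have dimension $d$, so they coincide.

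By (R2), this common space contains $H(\theta')$ and $H(\vartheta)$, and hence their difference $\Delta$. Almost every point of $A$ is a density point, so Eq.~\eqref{eq:null} is again contradicted.
\end{proof}

\emph{Proof of (a).} Let $g\in V_k$ and $x=h(\theta_0)+n+g$, so that $D(x)\le\|n\|^2$. Suppose that $\theta\ne\theta_0$ is accepted, and put $\Delta=h(\theta)-h(\theta_0)$. By Eq.~\eqref{eq:diff}, a set of $\theta'$ of mass at least $\alpha$ has $D(r+h(\theta'))\le\|n\|^2$.

For each such $\theta'$ there are $j$, $\vartheta$ and $g'\in V_j$ for which
\begin{equation}
e=h(\theta')-\Delta-h(\vartheta)+g-g'
\end{equation}
satisfies $\|n+e\|^2\le\|n\|^2$. Then $\|e\|^2\le2|\langle n,e\rangle|$, so $\|e\|\le2\Omega(n)$. Applying $Q_{jk}$ removes both glitches and gives
\begin{equation}
\dist\bigl(Q_{jk}(h(\theta')-\Delta),\,Q_{jk}h(\Theta)\bigr)\le2\Omega(n).
\end{equation}
For some $j$, this holds on a set of mass at least $\alpha/J$.

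Take $\eta$ from Lemma~\ref{lem:trans} with $\varepsilon=\alpha/J$, minimized over the finitely many pairs $(j,k)$. The lemma is unchanged when $\bar h$ is multiplied by $\rho$. It therefore forces
\begin{equation}
2\Omega(n)>\eta\|Q_{jk}\Delta\|\ge\eta c_0\rho\,\|\theta-\theta_0\| .
\end{equation}
This proves Eq.~\eqref{eq:radius} with $L=2/(\eta c_0)$.

\emph{Proof of (b).} We first show that, for interior $\theta'$ and $e_\rho\to e$,
\begin{equation}
D(h(\theta')+g_\rho+e_\rho)\to\|Q_ke\|^2-\|P_{\theta'}e\|^2 .
\label{eq:Dlim}
\end{equation}
Consider a term $j\ne k$ in the minimum. If it stayed bounded along a subsequence, applying $Q_{jk}$ and Eq.~\eqref{eq:lip} would bound $\rho\|\vartheta-\theta'\|$ at its minimizer. Then $h(\vartheta)-h(\theta')$ would be bounded, and so would $Q_jg_\rho$, contrary to assumption. These terms therefore diverge.

In the term $j=k$ the glitch drops out, and Eq.~\eqref{eq:lip} keeps $\rho(\vartheta-\theta')$ bounded at the minimizer. On bounded sets of this variable, $h(\vartheta)-h(\theta')$ converges uniformly to its linearization. The resulting least-squares problem gives Eq.~\eqref{eq:Dlim}.

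Now take an interior $\theta_0$ and a candidate $\theta=\theta_0+y/\rho$. Put $r_y=n-\partial\bar h(\theta_0)y$. Since $(Q_k-P_{\theta_0})r_y=(Q_k-P_{\theta_0})n$, Eqs.~\eqref{eq:diff} and~\eqref{eq:Dlim} give
\begin{equation}
S'-S_0\to\|P_{\theta'}r_y\|^2-\|P_{\theta_0}r_y\|^2 .
\end{equation}
Define $R_*(\theta_0,r)=\nu\{\theta':\|P_{\theta'}r\|<\|P_{\theta_0}r\|\}$.

By (R3), $P_{\theta'}\ne P_{\theta_0}$ for almost every pair, and a nonzero quadratic form vanishes only on a null set. For almost every $r$, the law of $\|P_\theta r\|$ thus has no atoms, and $R_*(\theta_0,r)$ is uniform when $\theta_0\sim\nu$. Given $\theta_0$ and $y$, the vector $r_y$ has a density. Ties and the event $R_*=\gamma$ are therefore negligible, and for almost every $(\theta_0,n,y)$,
\begin{equation}
\ind\{\theta_0+y/\rho\in C_\gamma\}\to\ind\{R_*(\theta_0,r_y)\le\gamma\}.
\end{equation}
By (a), the left side vanishes for $\|y\|>L\|n\|$. Also $\det\Gamma$ is bounded and $\E\|n\|^d<\infty$, so dominated convergence applies and the limit is finite. With $z=Q_k\partial\bar h(\theta_0)y$, it reads
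\begin{equation}
\E\,\mu_\rho(C_\gamma)\to\E\int_{Q_kT_{\theta_0}}\!\ind\{R_*(\theta_0,n-z)\le\gamma\}\,dz .
\end{equation}
Here we used that $R_*$ depends on $r$ only through $Q_kr$.

The integral depends on $n$ only through $n_\perp=n-P_{\theta_0}n$. Given $\theta_0$, the component $P_{\theta_0}n$ is independent of $n_\perp$ and has density $1/Z_*$ on $Q_kT_{\theta_0}$. The limit therefore equals $\E[Z_*\ind\{R_*(\theta_0,n)\le\gamma\}]$. Lemma~\ref{lem:tub}, applied for each $n$, identifies this with $\V_*$.

\emph{Proof of (c).} The nominal noise is $w=W^{-1}n'$, where $n'\sim\mathcal N(0,I)$ and
\begin{equation}
W=Q_k+(1+s_\rho^2)^{-1/2}(I-Q_k)\to Q_k .
\end{equation}
Apply Theorem~\ref{th:opt} with $\mu=\mu_\rho$. Write $\nu(\theta)$ for the Lebesgue density of the prior, and put $z_\rho(y)=W[h(\theta+y/\rho)-h(\theta)]$. Then
\begin{equation}
Z_\rho=\sqrt{\det\Gamma(\theta)}\int\frac{\nu(\theta+y/\rho)}{\nu(\theta)}\,
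e^{\langle n',z_\rho\rangle-\|z_\rho\|^2/2}\,dy .
\end{equation}
For interior $\theta$ we have $z_\rho(y)\to Q_k\partial\bar h(\theta)y$. Fatou's lemma and a Gaussian integral give $\liminf Z_\rho\ge Z_*(\theta,n')$. Consequently $\limsup\nu\{Z_\rho\le c\}\le\nu\{Z_*\le c\}$ for all $n'$ and $c$.

Fatou's lemma applied to Eq.~\eqref{eq:opt} now gives the bound $\V_*$. Applied to Eq.~\eqref{eq:bayes}, it gives $\int_0^\infty(\gamma-\Pr\{Z_*\le c\})_+\,dc$. Since $\|P_\theta n'\|^2\sim\chi^2_d$, the variable $Z_*$ has quantile function $v'$, and this integral equals $v(\gamma)$. \qed

\section{The cost of calibration}
\label{app:price}

Let $\Phi_n(u)=\nu\{\theta:\|P_\theta n\|^2\le q(u)\}$, so that $\E\Phi_n(u)=u$. Substituting $c=v'(u)$ in Eq.~\eqref{eq:Vstar} gives
\begin{equation}
\V_*-v(\gamma)=\int_0^1\! v''(u)\bigl[\E(\gamma-\Phi_n(u))_+-(\gamma-u)_+\bigr]du .
\label{eq:gap}
\end{equation}
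The bracket equals $\int_0^\gamma\Pr\{\Phi_n(u)<a\}\,da$ for $u>\gamma$ and $\int_\gamma^1\Pr\{\Phi_n(u)>a\}\,da$ for $u<\gamma$. The latter is positive, because $\Phi_n(u)=1$ whenever $\|n\|^2\le q(u)$. Thus $\V_*>v(\gamma)$.

We use the geometric Brascamp--Lieb inequality~\cite{Barthe,BCCT} in Gaussian form. If $P_i$ are finitely many orthogonal projectors, $c_i>0$ and $\sum_ic_iP_i=I$, then nonnegative functions $f_i$ satisfy
\begin{equation}
\E\prod_if_i(P_in)^{c_i}\le\prod_i\bigl[\E f_i(P_in)\bigr]^{c_i}.
\end{equation}
It remains valid when $\sum_ic_iP_i\le I$, since the sum can be completed by rank-one projectors with $f_i=1$.

Draw $\theta_1,\dots,\theta_m$ independently from $\nu$, and let $\kappa_m=\|m^{-1}\sum_iP_{\theta_i}\|$. For real $\tau$, take $c_i=1/(m\kappa_m)$ and $f_i(z)=\exp(\tau\ind\{\|z\|^2\le q(u)\})$. As $m\to\infty$, the strong law and bounded convergence give
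\begin{equation}
\E\,e^{\tau\Phi_n(u)/\kappa}\le(1-u+ue^\tau)^{1/\kappa}.
\end{equation}
Apply Markov's inequality and optimize over $\tau$. This bounds $\Pr\{\Phi_n(u)\ge a\}$ for $a>u$, and $\Pr\{\Phi_n(u)\le a\}$ for $a<u$, by $e^{-\KL(a\|u)/\kappa}$. Inserting these bounds in Eq.~\eqref{eq:gap} gives $\V_*\le v(\gamma)+I(\kappa)$.

Only the end $u\to1$ can make $I$ infinite. For $a\le\gamma$ we have $\KL(a\|u)\ge-\alpha\ln(1-u)-\ln2$. Moreover,
\begin{equation}
v''\,du=\tfrac12(2\pi)^{d/2}e^{q/2}\,dq,\quad 1-u=O(q^{d/2-1}e^{-q/2}).
\end{equation}
The integral therefore converges when $\alpha/\kappa>1$.

Outside any fixed neighborhood of $(\gamma,\gamma)$, the relative entropy is bounded away from zero on the domain of integration. Comparison with the finite integral $I(\alpha/2)$ shows that this part is exponentially small in $1/\kappa$. Inside the neighborhood, $\KL(a\|u)\sim(a-u)^2/(2\gamma\alpha)$, and each of the two quadrants contributes asymptotically
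\begin{equation}
v''(\gamma)\int_0^\infty\!\!\int_0^\infty e^{-(y_1+y_2)^2/(2\gamma\alpha\kappa)}dy_1\,dy_2=\gamma\alpha\,v''(\gamma)\,\kappa .
\end{equation}
This proves Eq.~\eqref{eq:asym}.

For sharpness, let $P_\theta$ be uniform over the projectors onto $G$ mutually orthogonal $d$-dimensional subspaces, so that $\kappa=1/G$. The $G$ values of $Z_*$ are independent. If $\gamma G$ is an integer, Lemma~\ref{lem:tub} gives
\begin{equation}
\V_*=\int_0^1v'(u)\Pr\{Y>u\}\,du=\E\,v(Y),
\end{equation}
where $Y$ is the $\gamma G$-th smallest of $G-1$ independent uniform variables. This Beta variable has mean $\gamma$ and variance $\gamma\alpha/(G+1)$, and it is asymptotically normal. The function $v$ lies above its tangent at $\gamma$, so a Taylor expansion near $\gamma$ gives
\begin{equation}
\V_*-v(\gamma)\ge(\tfrac12+o(1))\,\gamma\alpha\,v''(\gamma)\,\kappa .
\end{equation}
For irrational $\gamma$, replace $\gamma G$ by its integer part in $Y$ and interpolate linearly between the two adjacent integers. The resulting mixture has the same mean and asymptotic variance. \qed

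\section{Bounds on the overlap}
\label{app:kappa}

Let $P^0_\theta$ be the projector onto $T_\theta$, and let $\kappa_0$ be its overlap. Consider a band-limited periodic record of duration $T_{\rm obs}$, on which a change of merger time acts as a time shift $\mathcal U_t$. Let $t$ be uniform over a range $T\le T_{\rm obs}$ and independent of the other parameters.

Take an orthonormal basis $e_1,\dots,e_d$ of the tangent space at $t=0$, with unitary discrete Fourier transforms $\tilde e_b(f)$. Let $\Sigma(f)$ be the prior average of the channel matrix $\sum_b\tilde e_b(f)\tilde e_b(f)^\dagger$. For a unit vector $z$, Parseval's identity gives
\begin{align}
\E\|P^0_\theta z\|^2&\le\frac1T\,\E\sum_b\int_0^{T_{\rm obs}}\langle\mathcal U_te_b,z\rangle^2\,dt\nonumber\\
&=\frac{T_{\rm obs}}T\sum_f\tilde z^\dagger\Sigma\,\tilde z
\le\frac{T_{\rm obs}}T\max_f\|\Sigma(f)\| .
\end{align}
This is Eq.~\eqref{eq:kappa} with $B=d/(4T_{\rm obs}\max_f\|\Sigma(f)\|)$. If the tangent power is spread evenly over a band in two channels, $B$ is the width of that band.

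To include the glitch projection, let $\sigma_\theta$ be the minimum of $\|Q_ke\|$ over unit vectors $e\in T_\theta$. For $z\perp V_k$,
\begin{equation}
\|P_\theta z\|=\sup_{e\in T_\theta\setminus\{0\}}\frac{\langle z,e\rangle}{\|Q_ke\|}\le\frac{\|P^0_\theta z\|}{\sigma_\theta}.
\end{equation}
Since $P_\theta$ annihilates $V_k$, it follows that $\kappa\le\kappa_0/\sigma^2+\nu\{\sigma_\theta<\sigma\}$ for every $\sigma>0$.

\end{document}
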